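# Lattice map for Anderson t-motives: a short proof of the local theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grishkov and Logachev proved that near the $n$-th power of the rank 2 Carlitz module the lattice map is surjective, and that it is injective in a system of neighborhoods depending on an element of the monodromy group. We give a short self-contained proof of both statements. It works in a single explicit ball, for all elements of $GL_{2n}(\mathbb F_q[\theta])$ and for all $q$. For surjectivity, we write the periods as logarithms of $T$-torsion points and read off the linear term of the Siegel matrix. For injectivity, one division with remainder and one inequality show that a linear map of lattices comes from a polynomial in $\tau$.

## 0. Introduction

A uniformizable Anderson t-motive $M$ of dimension $n$ has a period lattice $L(M)\subset\mathbb C_\infty^n$ ([A]). One would like to know which lattices occur and whether $L(M)$ determines $M$. In dimension 1 the answer is classical.

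**Theorem 0.1** ([Dr]). *The map $M\mapsto L(M)$ is a bijection between isomorphism classes of Drinfeld modules of rank $r$ over $\mathbb C_\infty$ and isomorphism classes of lattices of rank $r$ in $\mathbb C_\infty$.*

In higher dimension, Grishkov and Logachev studied the t-motives $M(A)$, $A\in M_n(\mathbb C_\infty)$, defined by
$$Te_*=T_Ae_*,\qquad T_A=\theta+A\tau+\tau^2 .$$
They have dimension $n$ and rank $2n$. Fix $\omega\in\mathbb F_{q^2}-\mathbb F_q$. For small $A$ the lattice of $M(A)$ has a distinguished Siegel matrix $\mathcal S(A)$ close to $\omega I_n$ (see 1.5). Let $G_0\subset GL_{2n}(\mathbb F_q[\theta])$ be the stabilizer of $\omega I_n$.

**Theorem 0.2** ([GL17], Theorem 0.9, stated there for odd $q$ and $\omega^2\in\mathbb F_q$).

(1) *$\mathcal S$ maps a neighborhood of $0$ bijectively onto a neighborhood of $\omega I_n$.*

(2) *For each $m\ge0$ there is a neighborhood $U_m$ of $0$ such that $M(A_1)\cong M(A_2)$ whenever $A_1,A_2\in U_m$ and $\gamma(\mathcal S(A_1))=\mathcal S(A_2)$ for some $\gamma\in G_0$ with all entries of $\gamma^{\pm1}$ of degree $\le m$.*

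We prove it in the following stronger form. Normalize the absolute value by $|\theta|=q$, use the maximum norm on matrices, and put
$$\rho=q^{q/(q+1)},\qquad U=\{A:\ |A|<\rho\},\qquad W=\{S:\ |S-\omega I_n|<1\}.$$

**Theorem 0.3.** *Let $q$ be any prime power. For $A\in U$ the t-motive $M(A)$ is uniformizable and $\mathcal S(A)$ is defined. Moreover:*

(1) Surjectivity. *$\mathcal S:U\to W$ is a bijection, and both $\mathcal S$ and its inverse are given by power series. We have $\mathcal S(0)=\omega I_n$ and $|\mathcal S(A_1)-\mathcal S(A_2)|=|A_1-A_2|/\rho$.*

(2) Injectivity. *If $A_1,A_2\in U$ and $\gamma(\mathcal S(A_1))=\mathcal S(A_2)$ for some $\gamma\in GL_{2n}(\mathbb F_q[\theta])$, then $M(A_1)\cong M(A_2)$.*

Theorem 0.2 follows by taking $U_m=U$ for all $m$. Part (2) also covers the elements $\gamma\notin G_0$ and the universal neighborhood asked for in [GL17], 0.10.1 and 0.10.3.

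**Remark 0.4.** The statement of (2) is not new. As is noted in [GL24], injectivity of the lattice map for mixed t-motives, and so for the pure t-motives $M(A)$, comes from Pink's theory of Hodge structures ([HJ], Theorem 3.34(b)). To our recollection the pure case goes back to [A], §2.12. That theory is far more general than the present paper. It passes through rigid analytic trivializations, their continuation to $T=\theta$, and their comparison with period lattices. None of this is used below. Some hypothesis is needed, because injectivity fails for non-mixed t-motives ([GL24]).

**Method of the proof.** A change of scale turns $T_A$ into $\theta D_a$, where $D_a=1+a\tau-\tau^2$ and $|a|<1$. After this change the exponential and the logarithm are congruent to the identity modulo $1/\theta$, and the $T$-torsion points reduce bijectively to $\mathbb F_{q^2}^n$.

For (1) we invert a power series, as [GL17] does. Our series has coefficients in $\mathbb F_{q^2}$, so the formal inverse function theorem suffices. It replaces the coefficient estimates and the two Hensel lemmas of [GL17], Section 2.

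For (2), [GL17] deforms an automorphism of $M(0)$ by successive approximations, and then has to prove that the result is invertible and has the right target. We start instead from the formal series $\exp\circ F\circ\log$, where $F$ is the isomorphism of lattices. For this series both properties are automatic, and it remains only to show that it is a polynomial. Division by $D_a$ (Section 3) shows that the norm $\mu$ of its tail satisfies $q\mu\le\mu$ (Section 4).

Several ingredients are borrowed. El-Guindy and Papanikolas computed periods as logarithms of $T$-torsion points for $n=1$ ([EP], Theorem 5.3), and their threshold for the $j$-invariant corresponds to our $\rho$. The series $\exp\circ F\circ\log$ is familiar from the proof of Theorem 0.1. Lemma 3.1 is a form of Weierstrass division.

**0.5. Further research.** The ball $W$ cannot be replaced by a larger concentric ball, since that would contain $S=0$, which defines no lattice. Our argument uses the fact that all $T$-torsion points lie where the logarithm converges. We do not know an equally short argument for all uniformizable $M(A)$.

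## 1. Definitions

Let $\mathbb C_\infty$ be the completion of an algebraic closure of $\mathbb F_q((1/\theta))$. For a matrix or column $X$, let $|X|$ be the largest absolute value of its entries, and let $X^{(i)}$ be obtained by raising each entry to the power $q^i$. If $|X|\le1$, the *reduction* of $X$ is its image over the residue field $\overline{\mathbb F}_q$. We write $I=I_n$, and $X^t$ for the transpose.

**1.1. Series.** By a *series* we mean a formal sum $f=\sum_{i\ge0}f_i\tau^i$ with $f_i\in M_n(\mathbb C_\infty)$. Series are multiplied by the rule $\tau X=X^{(1)}\tau$, and those with $f_0=I$ are invertible. The polynomials form the ring $M_n(\mathbb C_\infty\{\tau\})$.

Call $f$ *restricted* if $f_i\to0$. Then $f(u)=\sum f_iu^{(i)}$ converges for $|u|\le1$. Suppose that $f,g$ are restricted, and that either $f$ is a polynomial or all $|g_j|\le1$. Then $f_ig_j^{(i)}\to0$ as $i+j\to\infty$. Hence $fg$ is restricted and $(fg)(u)=f(g(u))$ for $|u|\le1$.

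**1.2. The t-motives.** $M(A)$ is the free left $\mathbb C_\infty\{\tau\}$-module with basis $e_*=(e_1,\dots,e_n)^t$, together with the endomorphism $T$ given by $Te_*=T_Ae_*$. Suppose that
$$HT_{A_1}=T_{A_2}H,\qquad H\in GL_n(\mathbb C_\infty\{\tau\}).\tag{1.2.1}$$
Then $T$ acts on the basis $He_*$ of $M(A_1)$ by $T_{A_2}$, so $M(A_1)\cong M(A_2)$.

**1.3. Lattices.** A *lattice* of rank $r$ in $\mathbb C_\infty^n$ is the $\mathbb F_q[\theta]$-span of $r$ vectors that are independent over $\mathbb F_q((1/\theta))$ and span $\mathbb C_\infty^n$. The *exponential* $\mathrm{Exp}_A$ is the unique series with constant term $I$ such that $\mathrm{Exp}_A\,\theta=T_A\,\mathrm{Exp}_A$. It converges on all of $\mathbb C_\infty^n$ (see 2.1). Its kernel is $L(M(A))$, whose elements are called *periods*. The t-motive $M(A)$ is *uniformizable* if this kernel is a lattice of rank $2n$. For the equivalent definition by surjectivity of $\mathrm{Exp}_A$, see Remark 2.6.

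**1.4. Siegel matrices.** Let $P,P'$ be $n\times n$ matrices such that $P$ is invertible and the columns of $(P,P')$ form a basis of a lattice. The *Siegel matrix* of this basis is $S=(P^{-1}P')^t$, so that $(P,P')=P\,(I,S^t)$. The group $GL_{2n}(\mathbb F_q[\theta])$ acts by change of basis: $\gamma(S_1)=S_2$ means that
$$\Phi\,(I,S_1^t)=(I,S_2^t)\,\gamma\quad\text{for some }\Phi\in GL_n(\mathbb C_\infty).$$
In that case any lattice with Siegel matrix $S_1$ is carried onto any lattice with Siegel matrix $S_2$ by an element of $GL_n(\mathbb C_\infty)$.

**1.5. The map $\mathcal S$.** The lattice $L(M(0))$ has a basis formed by the columns of $y_0(I,\omega I)$, where $y_0$ is a fixed generator over $\mathbb F_{q^2}[\theta]$ of the periods of $\theta+\tau^2$. For $A\in U$, each of these columns has exactly one period of $M(A)$ at distance $<|y_0|$, and these $2n$ periods form a basis of $L(M(A))$. We prove these facts in 2.4. As in [GL17], Section 2, $\mathcal S(A)$ is the Siegel matrix of this basis.

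**1.6. Change of scale.** Choose $\zeta$ with $\zeta^{q^2-1}=-\theta$ and put $a=\zeta^{q-1}\theta^{-1}A$. Then $|a|=|A|/\rho$, so $U$ becomes the ball $|a|<1$, and
$$\zeta^{-1}T_A\,\zeta=\theta D_a,\qquad D_a=1+a\tau-\tau^2 .$$
Put $E_a=\zeta^{-1}\mathrm{Exp}_A\,\zeta$, and let $\ell_a=E_a^{-1}$ be the inverse series (the logarithm). Then
$$E_a\,\theta=\theta D_aE_a,\qquad \ell_a\,\theta D_a=\theta\,\ell_a.\tag{1.6.1}$$
Finally, let
$$K_a=\{u\in\mathbb C_\infty^n:\ D_a(u)=0\},\qquad \Lambda_a=\{z\in\mathbb C_\infty^n:\ E_a(z)\in K_a\}.$$
By (1.6.1) we have $\ker E_a=\theta\Lambda_a$. Thus $\Lambda_a$ is an $\mathbb F_q[\theta]$-module and $L(M(A))=\zeta\theta\Lambda_a$.

## 2. From torsion points to a Siegel matrix

**Proposition 2.** *For $A\in U$, $L(M(A))$ is a lattice of rank $2n$, the assertions of 1.5 hold, and so does Theorem 0.3(1).*

The proof occupies 2.1–2.4.

**2.1. Universal formulas.** Regard $\pi=1/\theta$ and the entries $a_{jk}$ of $a$ as variables. Let $R=\mathbb F_{q^2}[[\pi,a_{jk}]]$, with maximal ideal $\mathfrak m$. Evaluation at any matrix with $|a|<1$ is a continuous homomorphism $R\to\mathbb C_\infty$. Its values have absolute value $\le1$ on $R$ and $<1$ on $\mathfrak m$. We use the same letter for a matrix over $R$ and for its value.

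Write $E_a=\sum C_i\tau^i$ and $\ell_a=\sum B_i\tau^i$, with $C_0=B_0=I$ and $C_{-1}=0$. For $i\ge1$, (1.6.1) and $\ell_aE_a=1$ give
$$C_i=\frac{\pi^{q^i-1}}{1-\pi^{q^i-1}}\Bigl(aC_{i-1}^{(1)}-C_{i-2}^{(2)}\Bigr),\qquad B_i=-\sum_{j<i}B_jC_{i-j}^{(j)}.$$
By induction,
$$C_i,\ B_i\in\pi^{q^i-1}M_n(R).\tag{2.1.1}$$
So for $|a|<1$ the series $E_a,\ell_a$ are restricted, with coefficients of norm $\le1$. By 1.1 they are mutually inverse maps of the ball $|u|\le1$. The numbers $t_i=|C_i|^{1/q^i}$ satisfy $t_i\le q^{-1/2}\max(t_{i-1},t_{i-2})$. Hence $t_i\to0$, and $E_a$ converges everywhere.

Let $c\in\{1,\omega\}$. The map $X\mapsto X^{(2)}-aX^{(1)}$ sends $cI+M_n(\mathfrak m)$ to itself. For $k\ge1$ it turns a congruence modulo $\mathfrak m^k$ into one modulo $\mathfrak m^{k+1}$. It therefore has a unique fixed point $X_c$ in this set, and
$$D_a(X_c)=0,\qquad X_c\equiv cI-c^qa\pmod{\mathfrak m^2}.$$
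Put $P_c=\ell_a(X_c)$. By (2.1.1), $P_c\in M_n(R)$ and
$$P_c\equiv cI-c^qa\pmod{(\pi)+\mathfrak m^2}.\tag{2.1.2}$$
In particular, for $|a|<1$ both $X_c$ and $P_c$ have reduction $cI$.

**Lemma 2.2.** *For $|a|<1$, the columns of $(X_1,X_\omega)$ form an $\mathbb F_q$-basis of $K_a$.*

**Proof.** We have $|D_a(u)|=|u|^{q^2}$ if $|u|>1$, and $|D_a(u)|=|u|$ if $|u|<1$. So every nonzero $u\in K_a$ has norm 1, and its reduction satisfies $\bar u=\bar u^{(2)}$. Thus reduction embeds $K_a$ in $\mathbb F_{q^2}^n$. The given columns lie in $K_a$ and reduce to an $\mathbb F_q$-basis of $\mathbb F_{q^2}^n$. $\square$

**Lemma 2.3.** *For $|a|<1$, $\Lambda_a$ is a lattice, and the columns $v_1,\dots,v_{2n}$ of $(P_1,P_\omega)$ form a basis of it. Its nonzero elements have norm $\ge1$.*

**Proof.** The reductions of the $v_j$ are independent over $\mathbb F_q$. Hence $|\sum x_jv_j|=\max|x_j|$ for all $x_j\in\mathbb F_q((1/\theta))$. Also $P_1$ is invertible, as its reduction is $I$. It remains to show that the $v_j$ generate $\Lambda_a$.

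By Lemma 2.2 their $\mathbb F_q$-span is $\ell_a(K_a)$, which lies in $\Lambda_a$. Given $z\in\Lambda_a$, put $v=\ell_a(E_a(z))\in\ell_a(K_a)$. If $|z|\le1$, then $z=v$. If $|z|>1$, then $E_a(z-v)=0$ gives $z=v+\theta z'$ with $z'\in\Lambda_a$ and $|z'|=|z|/q$. After finitely many such steps we reach the first case. $\square$

**2.4. End of the proof of Proposition 2.** We first check 1.5. For $a=0$ we have $X_c=cI$, and $\ell_0$ has scalar coefficients and only even powers of $\tau$. So $P_c=c\eta I$ for a scalar $\eta$ that has reduction 1 and does not depend on $\zeta$. Hence $L(M(0))=\zeta\theta\eta\,\mathbb F_{q^2}[\theta]^n$. Since $\zeta$ may be multiplied by any element of $\mathbb F_{q^2}^*$, we can assume that $y_0=\zeta\theta\eta$.

For any $|a|<1$, the basis $\zeta\theta(P_1,P_\omega)$ of $L(M(A))$ is at distance $<|y_0|$ from $y_0(I,\omega I)$. By Lemma 2.3, distinct periods are at distance $\ge|y_0|$ from each other. This proves the assertions of 1.5 and gives $\mathcal S(A)^t=P_1^{-1}P_\omega$. In particular $\mathcal S(0)=\omega I$.

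Now put $s=P_1^{-1}P_\omega-\omega I\in M_n(\mathfrak m)$. By (2.1.2),
$$s\equiv(I+a)(\omega I-\omega^qa)-\omega I\equiv(\omega-\omega^q)\,a\pmod{(\pi)+\mathfrak m^2}.$$
Since $\omega\ne\omega^q$, the substitution $(\pi,a)\mapsto(\pi,s)$ has invertible linear part. By the formal inverse function theorem it has an inverse $(\pi,a)\mapsto(\pi,s')$ with $s'\in M_n(\mathfrak m)$. On evaluation, $s$ and $s'$ become mutually inverse maps of the ball $|a|<1$. Their coefficients have absolute value $\le1$, so neither map increases distances, and both are isometries. As $\mathcal S(A)=\omega I+s^t$ and $a=\zeta^{q-1}\theta^{-1}A$, this proves Theorem 0.3(1). $\square$

**Remark 2.5.** Put $\operatorname{ord}=-\log_q|\cdot|$. We see that $\mathcal S$ maps the ball $\operatorname{ord}A>q/(q^2-1)$ of [GL17], Proposition 2, onto the ball $\operatorname{ord}(S-\omega I)>q^2/(q^2-1)$. The second bound is printed there as $q/(q^2-1)$. This does not affect Theorem 0.2.

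**Remark 2.6.** Surjectivity of the exponential is not needed below, but it is easy to see. The endomorphism $D_a$ of the algebraic group $\mathbb G_a^n$ has finite kernel, so it is onto. If $\theta D_a(y)=x$, then $|y|\le\max(1,|x|/q)$. Hence every $x$ has the form $(\theta D_a)^k(y)=E_a(\theta^k\ell_a(y))$ with $|y|\le1$.

## 3. A division lemma

**Lemma 3.1.** *Let $|a|<1$, let $g$ be any series, and put $f=gD_a$. If $f$ is restricted and vanishes on $K_a$, then*
$$|g_k|\le\max_{i\ge k+2}|f_i|\qquad\text{for all }k\ge0.$$

**Proof.** For $i\ge2$ we have $\tau^i=-\tau^{i-2}D_a+a^{(i-2)}\tau^{i-1}+\tau^{i-2}$. By induction, for all $i\ge0$,
$$\tau^i=Q_iD_a+V_i,$$
where $Q_i,V_i$ are polynomials with coefficients of norm $\le1$, $Q_0=Q_1=0$, $\deg Q_i\le i-2$ and $\deg V_i\le1$. Multiply on the left by $f_i$ and sum over $i$. The sums converge because $f_i\to0$, and we get
$$f=g'D_a+r_0+r_1\tau,\qquad g'=\sum_if_iQ_i,\qquad |g'_k|\le\max_{i\ge k+2}|f_i| .$$
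In particular $g'$ is restricted, so $g'D_a$ vanishes on $K_a$ by 1.1. Then $r_0+r_1\tau$ vanishes on $K_a$ too, which gives
$$(r_0,\ r_1)\begin{pmatrix}X_1&X_\omega\\ X_1^{(1)}&X_\omega^{(1)}\end{pmatrix}=0 .$$
The determinant of the block matrix has reduction $(\omega^q-\omega)^n\ne0$. Hence $r_0=r_1=0$ and $g'D_a=gD_a$. Since $D_a$ is an invertible series, $g=g'$. $\square$

## 4. Main theorem

**Proposition 4.1.** *Let $|a|,|b|<1$, and let $F\in M_n(\mathbb C_\infty)$ satisfy $F\Lambda_a\subset\Lambda_b$. Then the series $h=E_bF\ell_a$ is a polynomial, and*
$$h\,\theta D_a=\theta D_b\,h.\tag{4.1.1}$$

**Proof.** Formula (4.1.1) follows from (1.6.1), because $F$ commutes with $\theta$.

The series $E_bF$ is restricted, since $E_b$ converges everywhere. By 1.1, $h$ is restricted and $h(u)=E_b(F\ell_a(u))$ for $|u|\le1$. The three factors of $h$ give maps
$$K_a\xrightarrow{\ \ell_a\ }\Lambda_a\xrightarrow{\ F\ }\Lambda_b\xrightarrow{\ E_b\ }K_b .$$
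So the restricted series $f=D_bh$ vanishes on $K_a$. By (4.1.1) we have $f=gD_a$, where $g=\theta^{-1}h\theta$, that is, $g_k=\theta^{q^k-1}h_k$.

Choose $N\ge1$ so large that $\mu=\max_{i\ge N}|h_i|$ is at most 1. For $i\ge N+2$,
$$|f_i|=\bigl|h_i+bh_{i-1}^{(1)}-h_{i-2}^{(2)}\bigr|\le\mu .$$
Lemma 3.1 now gives $q|h_k|\le|g_k|\le\mu$ for all $k\ge N$. Thus $q\mu\le\mu$, so $\mu=0$ and $h$ is a polynomial. $\square$

**4.2. End of the proof.** By Proposition 2, only part (2) of Theorem 0.3 remains. Let $A_1,A_2,\gamma$ be as there, and let $a,b$ correspond to $A_1,A_2$ as in 1.6. The lattices $\Lambda_a,\Lambda_b$ have Siegel matrices $\mathcal S(A_1),\mathcal S(A_2)$. By 1.4 there is $F\in GL_n(\mathbb C_\infty)$ with $F\Lambda_a=\Lambda_b$.

The series $h=E_bF\ell_a$ and $E_aF^{-1}\ell_b$ are inverse to each other, and both are polynomials by Proposition 4.1. Hence $H=\zeta h\zeta^{-1}$ lies in $GL_n(\mathbb C_\infty\{\tau\})$, and (4.1.1) becomes $HT_{A_1}=T_{A_2}H$. This is (1.2.1), so $M(A_1)\cong M(A_2)$. Theorem 0.3, and with it Theorem 0.2, is proved. $\square$
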